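# An integrability criterion for Lévy measures and cylindrical Lévy integrals in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riedle characterised the weakly regulated deterministic functions that are integrable with respect to a cylindrical Lévy process. His main condition is that a certain cylindrical measure extends to a Lévy measure, a property for which integrability criteria were known only in special spaces. We give such a criterion in every separable Banach space, with dimension-free two-sided moment bounds. We use it to characterise integrability of measurable deterministic integrands, and we show that Riedle's drift condition is redundant exactly in reflexive spaces. In UMD spaces we also characterise the integrable predictable processes, for arbitrary cylindrical Lévy noise.

## 1. Introduction

### 1.1 Setting

Let $U,V$ be real separable Banach spaces and let $B$ be the unit ball of $V^*$. Let $L$ be a cylindrical Lévy process in $U$ on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions. Thus each $L(t):U^*\to L^0(\Omega)$ is linear and continuous, and the finite-dimensional projections of $L$ are $(\mathcal F_t)$-Lévy processes. Write $\mathbb Ee^{iL(t)u^*}=e^{t\Psi(u^*)}$, where
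$$\Psi(u^*)=ia(u^*)-\tfrac12q(u^*)+\int_{\mathbb R}\big(e^{i\beta}-1-i\beta1_{|\beta|\le1}\big)\,\mu_{u^*}(d\beta).$$
Here $\mu$ is the cylindrical Lévy measure and $\mu_{u^*}$ is its image under $u^*$.

A map $\Phi:\Omega\times[0,T]\to\mathcal L(U,V)$ is **admissible** if, for each $v^*\in V^*$, the process $g=\Phi^*v^*$ is strongly predictable (a pointwise limit of finitely valued predictable processes) and
$$\int_0^T\Big(|a(g)|+q(g)+\int(\beta^2\wedge1)\,\mu_g(d\beta)\Big)ds<\infty\quad\text{a.s.}$$
This says only that the characteristics of the scalar integrals exist.

Section 3 constructs $Z_Dv^*=\int_0^T1_D\Phi^*v^*\,dL$ for predictable sets $D$. A linear map $Z:V^*\to L^0$ is **induced** if there is a $V$-valued random variable $I$ with $Zv^*=\langle I,v^*\rangle$ a.s. for each $v^*$. Following [1], an admissible $\Phi$ is **integrable** if $Z_A$ is induced for every Borel set $A\subset[0,T]$.

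The letter $E$ always denotes a finite-dimensional subspace of $V^*$, and $\pi_E:V\to E^*$ is the canonical quotient map. For deterministic $f$ put
$$\sigma(v^*)=\int_0^Tq(f^*(s)v^*)\,ds,\qquad \nu_E=\int_0^T\mu\circ(\pi_Ef(s))^{-1}\,ds\quad\text{on }E^*\setminus\{0\}.$$

### 1.2 Known results

Riedle [1, Theorem 5.6 and Lemma 5.8] assumes that every $f^*(\cdot)v^*$ is regulated. He proves that $f$ is then integrable if and only if the following hold.

* **(C1)** $\int_Aa(f^*(s)v_n^*)\,ds\to0$ for every Borel set $A$ and every weak\*-null sequence $(v_n^*)$.
* **(C2)** $\sigma$ is the variance form of a centred Gaussian measure on $V$.
* **(C3)** There is a Lévy measure $\nu$ on $V$ with $\nu\circ\pi_E^{-1}=\nu_E$ off the origin for all $E$.

Condition (C2) is described in every space by Talagrand's majorizing measure theorem. Less is known about (C3).

*Lévy measures.* Integrability criteria are known in Hilbert spaces, in $\ell^p$, and in $L^p$ for $1<p<\infty$. See van Neerven and Riedle [2], who use Dirksen's inequalities [3]. In UMD spaces, [2] gives a criterion involving the expectation of a random $\gamma$-norm. Type and cotype give one-sided conditions [4].

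Bednorz and Martynek [5] reduce suprema of symmetric infinitely divisible processes to chaining functionals and the supremum of a positive process. Positive processes admit small covers, by Park and Pham [6] and Bednorz, Martynek and Meller [7].

*Random integrands.* For arbitrary cylindrical Lévy processes, Bodó and Riedle [8], extending [9], treat Hilbert–Schmidt-valued predictable integrands between Hilbert spaces. Their notion of integrability produces a semimartingale. In UMD spaces there are theories for Brownian motion [10] and for local martingales [11].

### 1.3 New results

Let $(\varepsilon_i)$ be independent random signs, and put $\operatorname{Rad}(x_1,\dots,x_l)=\mathbb E\|\sum_i\varepsilon_ix_i\|$.

**Definition.** An **$r$-gauge** on a separable Banach space $X$ is a countable family of constants $c_k>0$ and Borel functions $h_k:X\to[0,\infty)$ such that, for every finite sequence in $X$ (repetitions allowed),
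$$\operatorname{Rad}(x_1,\dots,x_l)>r\quad\Longrightarrow\quad\sum_kc_k\Big[\prod_{i=1}^l\big(1+h_k(x_i)\big)-1\Big]\ge1.\tag{1}$$
Its **cost** under a measure $\nu$ is $\sum_kc_k\big[\exp(\int h_k\,d\nu)-1\big]$. Let $\Theta_r(\nu)$ be the infimum of the costs of all $r$-gauges.

Condition (1) concerns only the geometry of $X$. The measure enters only through the ordinary integrals $\int h_k\,d\nu$. If $X$ has type $p$, the single function $h(x)=1\wedge C\|x\|^p/r^p$ is an $r$-gauge, and finite cost is the classical condition $\int(\|x\|^p\wedge1)\,d\nu<\infty$.

For a Lévy measure $\nu$, let $S_\nu$ be a random vector with characteristic function $\exp\int(\cos\langle x,x^*\rangle-1)\,\nu(dx)$.

**Theorem A.** *Let $X$ be any separable Banach space and $\nu$ a Borel measure on $X$ with $\nu(\{0\})=0$. Then $\nu$ is a Lévy measure if and only if $\Theta_r(\nu)<\infty$ for all $r>0$. In that case, for $1\le p<\infty$,*
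$$\big(\mathbb E\|S_\nu\|^p\big)^{1/p}\asymp\inf\Big\{r>0:\ \Theta_r(\nu)+r^{-p}\int_{\|x\|>r}\|x\|^p\,\nu(dx)\le1\Big\},\tag{2}$$
*with constants depending only on $p$.*

Fix finite-dimensional subspaces $\{0\}=V_0\subset V_1\subset\cdots$ with dense union in $V$.

**Theorem B.** *Let $V$ be any separable Banach space and let $f$ be deterministic and admissible. Then (C3) is equivalent to*
$$\lim_{n\to\infty}\ \sup_{E\subset V_n^\perp}\Theta_r(\nu_E)=0\quad\text{for every }r>0.\tag{C3′}$$
*The function $f$ is integrable if and only if (C1), (C2) and (C3′) hold. Condition (C1) can be omitted for all $U,L,f$ if and only if $V$ is reflexive.*

Thus the extension problem (C3) is replaced by a deterministic test on finite-dimensional marginals, and $f$ need be neither regulated nor bounded. This matters for Ornstein–Uhlenbeck processes. The heat semigroup on $L^1(\mathbb R^d)$ or $C_0(\mathbb R^d)$ is admissible for every $L$. It is excluded from [1], because some adjoint orbits have no norm limit at $0$.

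**Theorem C.** *Let $V$ be a separable UMD space, $B_0$ a countable norm-dense subset of $B$, and $\Phi$ admissible. Then $\Phi$ is integrable if and only if*

* **(P)** *almost every path $\Phi(\omega,\cdot)$ satisfies (C2) and (C3), and*
* **(C1′)** *for each Borel set $A$, $\ \sup_{v^*\in B_0}\big|\int_Aa(\Phi^*v^*)\,ds\big|<\infty$ a.s.*

*Under (P), for any predictable set $D$, the map $Z_D$ is induced if and only if $\sup_{v^*\in B_0}|\int_0^T1_D\,a(\Phi^*v^*)\,ds|<\infty$ a.s. In particular, if $L$ is symmetric, then $\Phi$ is integrable if and only if almost all its paths are.*

Theorem C assumes no moments and no radonifying property of the operators $\Phi(\omega,s)$.

The deep external input to Theorems A and B is the Park–Pham theorem. It applies to signed sums because a Rademacher average is itself a supremum of positive linear forms. The proof establishes that a suitable gauge exists but gives no formula for it. We make no claim about path regularity, nor that UMD is necessary in Theorem C.

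## 2. Lévy measures

We use standard facts from [13, Chapter 5]. A $\sigma$-finite measure $\nu$ with $\nu(\{0\})=0$ is a Lévy measure exactly when $S_\nu$ exists. It is then finite outside every ball about $0$, and one may take
$$S_\nu=\lim_{\delta\to0}\sum_{\|\xi_i\|>\delta}\varepsilon_i\xi_i\quad\text{a.s.},$$
where $(\xi_i)$ is a Poisson process with intensity $\nu$.

If $W'$ is symmetric and independent of $W$, then
$$P(\|W\|>t)\le2P(\|W+W'\|>t).\tag{3}$$
We also need two published results.

**Hoffmann-Jørgensen's inequality** [14, Proposition 6.8]. If $W=\sum W_i$ is a finite sum of independent symmetric vectors and $P(\|W\|>t)\le(8\cdot3^p)^{-1}$, then
$$\mathbb E\|W\|^p\le2\cdot3^p\big(\mathbb E\max_i\|W_i\|^p+t^p\big).$$

**The Park–Pham theorem** [6, Theorem 1.2]. There is an absolute constant $K_0$ with the following property. Let $\mathcal X$ be finite, let $\Lambda\subset[0,\infty)^{\mathcal X}$, and put $F(G)=\sup_{\lambda\in\Lambda}\sum_{i\in G}\lambda_i$. Let $\mathcal X_p$ contain each point independently with probability $p\in(0,1)$. Then there is a family $\mathcal G$ of subsets of $\mathcal X$ with $\sum_{G\in\mathcal G}p^{|G|}\le\frac12$ such that every $G$ with $F(G)>K_0\,\mathbb EF(\mathcal X_p)$ contains a member of $\mathcal G$.

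Clearly $\Theta_r(\nu)$ increases with $\nu$. Convexity of $e^x-1$, and (1) with $l=1$, give
$$\Theta_r(\nu)\le\Theta_r(N\nu)/N\quad(N\ge1),\qquad \nu(\|x\|>r)\le\Theta_r(\nu).\tag{4}$$

**Proposition 1.** *There is an absolute constant $K\ge1$ such that, for every Lévy measure $\nu$, all $r,t>0$ and all $N\in\mathbb N$:*

(a) $P(\|S_\nu\|>t)\le\Theta_r(\nu)+r/t$.

(b) *If $P(\|S_\nu\|>r)\le1/(300N)$, then $\Theta_{KNr}(\nu)\le1/N$.*

*Proof.* (a) For finite $\nu$ we have $\mathbb E\prod_i(1+h(\xi_i))=\exp\int h\,d\nu$. So (1) and Markov's inequality give $P(\operatorname{Rad}((\xi_i))>r)\le\Theta_r(\nu)$. On the complementary event, apply Markov's inequality to the signs. For general $\nu$, restrict to $\{\|x\|>\delta\}$ and let $\delta\to0$.

(b) Put $R=18K_0$. It suffices to prove
$$P(\|S_{3\nu}\|>1)\le\tfrac1{100}\quad\Longrightarrow\quad\Theta_{R+1}(\nu)\le1.\tag{5}$$
Indeed, the hypothesis of (b) gives $P(\|S_{3N\nu}\|>3Nr)\le1/100$. Apply (5) to $N\nu$ with a rescaled norm, and then use (4). This yields (b) with $K=3(R+1)$.

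*Step 1: discretisation.* Let $(\xi_i)$ have intensity $3\nu$. By (3), applied conditionally on the points, $P(\sup_i\|\xi_i\|>1)\le1/50$. Hence $\nu(\|x\|>1)\le1/100$.

Partition $\{0<\|x\|\le1\}$ into countably many Borel cells of finite measure and choose a point in each cell. Write $y(x)$ for the chosen point in the cell of $x$. Each dyadic annulus is separable and has finite measure, so we can arrange that
$$3\int_{0<\|x\|\le1}\|x-y(x)\|\,\nu(dx)\le\tfrac1{100}.$$
Let $C_j$ be the cells of positive measure, with masses $m_j=\nu(C_j)$ and chosen points $y_j$. For a finite index set $J$, (3) and Markov's inequality give
$$P\Big(\Big\|\sum_{j\in J}\sum_{\xi_i\in C_j}\varepsilon_iy_j\Big\|>2\Big)\le\frac2{100}+\frac1{100}<\frac1{24}.\tag{6}$$

*Step 2: selectors.* As in [7], we approximate Poisson variables by selectors. Let $\mathcal X$ consist of $\lfloor3m_jM\rfloor$ labelled copies of $y_j$ for each $j\in J$. Write $z_i$ for the vector with label $i\in\mathcal X$, and take $p=1/M$.

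As $M\to\infty$, the numbers of selected copies converge in total variation to independent Poisson variables with means $3m_j$. By (6) and Hoffmann-Jørgensen's inequality, for large $M$,
$$\mathbb E\Big\|\sum_{i\in\mathcal X_p}\varepsilon_iz_i\Big\|\le6(1+2)=18.$$

The norm $b\mapsto\mathbb E\|\sum b_i\varepsilon_iz_i\|$ on $\mathbb R^{\mathcal X}$ is invariant under sign changes. If $\Lambda$ is the nonnegative part of its dual unit ball, then
$$\operatorname{Rad}\big((z_i)_{i\in G}\big)=\sup_{\lambda\in\Lambda}\sum_{i\in G}\lambda_i.$$
The Park–Pham theorem therefore gives a family $\mathcal G$ with $\sum_{G\in\mathcal G}M^{-|G|}\le\frac12$ such that every subset with Rademacher average above $R$ contains a member of $\mathcal G$. In particular $\emptyset\notin\mathcal G$.

*Step 3: removing the labels.* Let $\alpha,\beta$ denote finitely supported multi-indices. A subset of $\mathcal X$ has type $\alpha$ if it contains exactly $\alpha_j$ copies of each $y_j$. Let $y^\alpha$ be the corresponding sequence of vectors.

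Let $g_{J,M}(\alpha)$ be the proportion of subsets of type $\alpha$ that belong to $\mathcal G$, or $0$ if there are no such subsets. Then
$$\sum_\alpha g_{J,M}(\alpha)\prod_j\binom{\lfloor3m_jM\rfloor}{\alpha_j}M^{-\alpha_j}\le\frac12.$$
Suppose type $\beta$ occurs and $\operatorname{Rad}(y^\beta)>R$. A uniformly random subset of type $\beta$ contains at least one member of $\mathcal G$. Computing the expected number of such members gives
$$\sum_{0\ne\alpha\le\beta}g_{J,M}(\alpha)\prod_j\binom{\beta_j}{\alpha_j}\ge1.$$

Let $J$ increase to the full index set and let $M\to\infty$ fast enough for Step 2 to apply. Along a subsequence, $g_{J,M}$ converges pointwise to some $g$. By Fatou's lemma,
$$\sum_{\alpha\neq0}g(\alpha)\prod_j\frac{(3m_j)^{\alpha_j}}{\alpha_j!}\le\frac12.\tag{7}$$
The covering inequality involves only finitely many terms, so it passes to the limit:
$$\operatorname{Rad}(y^\beta)>R\quad\Longrightarrow\quad\sum_{0\ne\alpha\le\beta}g(\alpha)\prod_j\binom{\beta_j}{\alpha_j}\ge1.\tag{8}$$

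*Step 4: the gauge.* For $\alpha\ne0$ with $g(\alpha)>0$, put
$$h_\alpha=\sum_j\frac{\alpha_j}{m_j}1_{C_j},\qquad c_\alpha=g(\alpha)\prod_{j:\alpha_j>0}\Big(\frac{m_j}{\alpha_j}\Big)^{\alpha_j}.$$
We have $\int h_\alpha\,d\nu=\sum_j\alpha_j$. Since $e<3$ and $n!\le n^n$, the total cost of these pairs is at most $\frac12$ by (7).

Add one pair $(1,h_0)$. Here $h_0=1$ on $\{\|x\|>1\}$ and on the null cells, $h_0(x)=\|x-y(x)\|$ on $\bigcup C_j$, and $h_0(0)=0$. Its cost is at most $e^{1/50}-1<\frac12$.

Suppose $\operatorname{Rad}(x_1,\dots,x_l)>R+1$. If $\sum_ih_0(x_i)\ge1$, the added pair verifies (1). Otherwise all nonzero $x_i$ lie in $\bigcup C_j$, and their cell counts $\beta$ satisfy $\operatorname{Rad}(y^\beta)>R$. For $0\ne\alpha\le\beta$, keeping one term of the binomial expansion gives
$$c_\alpha\Big[\prod_i(1+h_\alpha(x_i))-1\Big]=c_\alpha\Big[\prod_j\Big(1+\frac{\alpha_j}{m_j}\Big)^{\beta_j}-1\Big]\ge g(\alpha)\prod_j\binom{\beta_j}{\alpha_j}.$$
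Now (8) verifies (1). This proves (5). ∎

**Proof of Theorem A.** Let $\nu^\delta$ be the restriction of $\nu$ to $\{\|x\|\le\delta\}$.

Suppose $\Theta_r(\nu)<\infty$ for all $r$. By (4), $\nu$ is finite outside every ball. Dominated convergence, applied to a gauge of finite cost, gives $\Theta_r(\nu^\delta)\to0$ as $\delta\to0$. By Proposition 1(a),
$$P\Big(\Big\|\sum_{\delta'<\|\xi_i\|\le\delta}\varepsilon_i\xi_i\Big\|>t\Big)\le\Theta_r(\nu^\delta)+r/t.$$
Since $r$ is arbitrary, the truncated sums are Cauchy in probability. Their limit has the characteristic function of $S_\nu$, so $\nu$ is a Lévy measure.

Conversely, if $\nu$ is a Lévy measure, then $S_{\nu^\delta}\to0$ in probability. By Proposition 1(b), for small $\delta$ there is an $r$-gauge of finite $\nu^\delta$-cost. Multiply its functions by $1_{\|x\|\le\delta}$ and add the pair $(1,1_{\|x\|>\delta})$. The result is an $r$-gauge of finite $\nu$-cost.

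*Upper bound in (2).* Let $r$ belong to the set on the right. By truncation and Fatou's lemma we may assume that $\nu$ is finite. Put $N=\lceil16\cdot3^p\rceil$. By (4) and Proposition 1(a),
$$P(\|S_{\nu/N}\|>Nr)\le2/N\le(8\cdot3^p)^{-1}.$$
Write $S_{\nu/N}$ as a sum of $k$ independent copies $W_i$ of $S_{\nu/(Nk)}$. As $k\to\infty$,
$$\mathbb E\max_i\|W_i\|^p\le r^p+k\,\mathbb E\big[\|W_1\|^p;\|W_1\|>r\big]\longrightarrow r^p+\frac1N\int_{\|x\|>r}\|x\|^p\,d\nu\le2r^p.$$
Hoffmann-Jørgensen's inequality gives $\mathbb E\|S_{\nu/N}\|^p\le C_pr^p$. Summing $N$ independent copies gives the bound for $S_\nu$.

*Lower bound in (2).* We may assume that $s=(\mathbb E\|S_\nu\|^p)^{1/p}\in(0,\infty)$. Put $r=1200Ks$. Markov's inequality and Proposition 1(b) with $N=2$ give $\Theta_r(\nu)\le\frac12$, hence $\nu(\|x\|>r)\le\frac12$. On the event that exactly one Poisson point has norm above $r$, apply Jensen's inequality to the other signs. This gives
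$$s^p\ge e^{-1/2}\int_{\|x\|>r}\|x\|^p\,d\nu.$$
So $r$ belongs to the set in (2). ∎

In general the gauge must have infinitely many terms and must depend on $\nu$.

**Proposition 2.** (a) *On $c_0$ there is a Lévy measure under which every gauge with finitely many terms has infinite cost.*

(b) *On $\ell^1$ there is no fixed family $(c_k,h_k)$ for which the Lévy measures are exactly the measures on $\ell^1\setminus\{0\}$ of finite cost.*

*Proof.* Let $\zeta_j$ be independent copies of the real random variable $S_{\delta_1}$.

(a) Apply (1) to $\lfloor2r^2/\|x\|^2\rfloor+1$ copies of $x$ and use Khinchin's inequality. For a finite gauge this gives $\sum_kh_k(x)\ge c(\|x\|^2\wedge1)$ with some $c>0$. So $\sum_j\delta_{e_j/\sqrt j}$ has infinite cost. It is a Lévy measure because $\zeta_j/\sqrt j\to0$ a.s.

(b) Suppose such a family exists. Put $\nu_x=\|x\|^{-2}\delta_x$, so that $\mathbb E\|S_{t^2\nu_x}\|\le t$. For some $t>0$ the cost of $t^2\nu_x$ is bounded in $x\neq0$. Otherwise a suitable sum $\sum_n4^{-n}\nu_{x_n}$ would be a Lévy measure of infinite cost.

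Take $x_j=ce_j/j$ with $\sum\|x_j\|^2=t^2$. Then $\sum_j\delta_{x_j}$ is a countable convex combination of the measures $t^2\nu_{x_j}$, so it has finite cost by Jensen's inequality. It is not a Lévy measure, since $\sum|\zeta_j|/j=\infty$ a.s. ∎

## 3. The cylindrical integral

### 3.1 Construction

The symbol $\Psi$ is continuous, because $(1-\Psi(u^*))^{-1}=\int_0^\infty e^{-t}\,\mathbb Ee^{iL(t)u^*}dt$. The characteristics of an infinitely divisible law on $\mathbb R^d$ are Borel functions of the law, so the integrands in Section 1 are measurable.

Put $w(u^*)=\sup_{|\theta|\le1}|\Psi(\theta u^*)|$. We have
$$-\int_0^1\operatorname{Re}\Psi(\theta u^*)\,d\theta=\frac{q(u^*)}6+\int\Big(1-\frac{\sin\beta}\beta\Big)d\mu_{u^*}\asymp q(u^*)+\int(\beta^2\wedge1)\,d\mu_{u^*}.\tag{9}$$
Together with the formula for $\Psi$, this gives $w(u^*)\asymp|a(u^*)|+q(u^*)+\int(\beta^2\wedge1)\,d\mu_{u^*}$.

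The two-dimensional Lévy–Khintchine formula gives
$$\Psi(u_1^*+u_2^*)-\Psi(u_1^*)-\Psi(u_2^*)=-q(u_1^*,u_2^*)+\int(e^{i\beta_1}-1)(e^{i\beta_2}-1)\,d\mu_{u_1^*,u_2^*},$$
where $q(\cdot,\cdot)$ is the bilinear form of $q$. By Cauchy–Schwarz,
$$|\Psi(u_1^*+u_2^*)-\Psi(u_1^*)-\Psi(u_2^*)|\le2\,|\operatorname{Re}\Psi(u_1^*)\operatorname{Re}\Psi(u_2^*)|^{1/2}.\tag{10}$$
Hence $|\operatorname{Re}\Psi|^{1/2}$ and $w^{1/2}$ are subadditive. In particular, $w$ is continuous and bounded on bounded sets.

On strongly predictable $U^*$-valued processes with $\int_0^Tw(g)\,ds<\infty$ a.s., define the subadditive functional
$$[g]=\mathbb E\Big[1\wedge\Big(\int_0^Tw(g)\,ds\Big)^{1/2}\Big].$$
Call $g=\sum_j1_{(t_{j-1},t_j]}g_j$ *elementary* if each $g_j$ is finitely valued and $\mathcal F_{t_{j-1}}$-measurable. Elementary processes are dense for $[\cdot]$. To see this, first truncate to $\{\|g\|\le n\}$. Next approximate boundedly by finitely valued predictable processes. Finally approximate predictable sets in measure by finite unions of predictable rectangles.

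For elementary $g$ put $J_t(g)=\sum_j(L(t_j\wedge t)-L(t_{j-1}\wedge t))g_j$. The process $\exp\big(i\theta J_t(g)-\int_0^t\Psi(\theta g)\,ds\big)$ is a bounded martingale. Stop it at $\tau=T\wedge\inf\{t:\int_0^tw(g)\,ds\ge\delta\}$. This gives $|\mathbb Ee^{i\theta J_\tau(g)}-1|\le e^\delta-1$ for $|\theta|\le1$. Integrating in $\theta$, we obtain
$$\mathbb E\big[J_T(g)^2\wedge1\big]\le C(e^\delta-1)+P\Big(\int_0^Tw(g)\,ds\ge\delta\Big).$$
So $J_T$ extends to a $[\cdot]$-continuous linear map $J$ into $L^0$. On regulated deterministic functions it agrees with the integral of [1].

Define $Z_Dv^*=J(1_D\Phi^*v^*)$. Then **$Z_D$ is continuous on $V^*$**. Indeed, the symmetric set $\{v^*:[\Phi^*v^*]\le\eta\}$ is closed by Fatou's lemma and absorbing by dominated convergence. By Baire's theorem and subadditivity, $\{v^*:[\Phi^*v^*]\le2\eta\}$ is a neighbourhood of $0$.

Let $L',L''$ be copies of $L$ on a product extension, independent of each other and of $\mathcal F$. Let $Z_D',Z_D''$ be the integrals of the same $\Phi$ against them. Given $\mathcal F$, these are independent and identically distributed, with
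$$\mathbb E\big[e^{iZ'_Dv^*}\mid\mathcal F\big]=\exp\int_0^T1_D\Psi(\Phi^*v^*)\,ds.\tag{11}$$
This is clear for elementary integrands and passes to the limit by (10). For deterministic integrands, $Z_A'$ is an independent copy of $Z_A$.

### 3.2 When is a linear process induced?

For a linear map $Z:V^*\to L^0$, let $Z^E$ be its restriction to $E$, viewed as a random element of $E^*$. Put
$$|Z|_n=\operatorname{ess\,sup}\{|Zv^*|:v^*\in B\cap V_n^\perp\}.$$
The variables $\|Z^E\|$ are directed upwards, so $P(|Z|_n>t)=\sup_{E\subset V_n^\perp}P(\|Z^E\|>t)$.

**Lemma 3.** *$Z$ is induced if and only if $|Z|_n\to0$ in probability. If $V$ is reflexive, this is also equivalent to $|Z|_0<\infty$ a.s.*

*Proof.* If $I$ induces $Z$, then $|Z|_n\le\operatorname{dist}(I,V_n)$. This proves necessity in both statements.

Suppose $|Z|_n\to0$. By monotonicity the convergence is almost sure. Let $P_n$ be a bounded projection onto $V_n$. There is a $V_n$-valued random variable $I_n$ with $ZP_n^*v^*=\langle I_n,v^*\rangle$. Since $v^*-P_n^*v^*\in V_n^\perp$,
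$$|Zv^*|\le|\langle I_n,v^*\rangle|+\big(\|v^*\|+\|P_n^*v^*\|\big)|Z|_n\quad\text{a.s.}\tag{12}$$

Take a countable $\mathbb Q$-linear subspace $H\subset V^*$ with $H\cap B$ weak\* dense in $B$. Outside one null set, $Z$ is $\mathbb Q$-linear on $H$ and satisfies (12) there for all $n$. It is then weak\* uniformly continuous on bounded subsets of $H$. So it extends to a linear functional that is weak\* continuous on bounded sets. By the Krein–Šmulian theorem this functional is an element $I(\omega)$ of $V$.

The map $I$ is measurable because $H\cap B$ is norming. For arbitrary $v^*\in B$, choose $v_k^*\in H\cap B$ converging weak\* to $v^*$. Applying (12) to $v^*-v_k^*$ gives $Zv^*=\langle I,v^*\rangle$ a.s.

If $V$ is reflexive and $|Z|_0<\infty$, take $H$ norm dense. Then $Z(\omega)|_H$ is bounded and extends to an element of $V^{**}=V$. This element induces $Z$, because $|Zv^*|\le|Z|_0\|v^*\|$ a.s. for every $v^*$. ∎

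So being induced depends only on the finite-dimensional laws. By (3), if a sum of two independent symmetric linear processes is induced, then both summands are induced.

We also use the standard desymmetrisation inequality. For independent copies $Z,Z'$ and a countable set $H\subset V^*$,
$$P\Big(\sup_H|Zv^*|>2t\Big)\,\inf_HP(|Zv^*|\le t)\le P\Big(\sup_H|(Z-Z')v^*|>t\Big).\tag{13}$$
To prove it, condition on $Z$ and choose $v^*\in H$ with $|Zv^*|>2t$.

**Lemma 4.** *Let $Z'$ be an independent copy of $Z$, and suppose $Z-Z'$ is induced. Then $Z$ is induced if either*

(a) *$Zv_n^*\to0$ in probability for every weak\*-null sequence $(v_n^*)$, or*

(b) *$V$ is reflexive and $Z$ is continuous.*

*Proof.* (a) Every sequence $v_n^*\in B\cap V_n^\perp$ is weak\*-null. So for fixed $t$ and large $n$, we have $P(|Zv^*|\le t)\ge\frac12$ throughout $B\cap V_n^\perp$. By (13), $P(|Z|_n>2t)\le2P(|Z-Z'|_n>t)\to0$.

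(b) By continuity, $P(|Zv^*|\le t)\ge\frac12$ throughout $B$ for large $t$. So (13) gives $|Z|_0<\infty$ a.s.

In both cases Lemma 3 applies. ∎

## 4. Deterministic integrands

**Lemma 5.** *Suppose that each $f^*v^*$ is strongly measurable, $\sigma$ is finite, and every $\nu_E$ is a Lévy measure. Then (C3) and (C3′) are equivalent. Moreover, a linear process $Y$ with*
$$\mathbb Ee^{iYv^*}=\exp\int_0^T\operatorname{Re}\Psi(f^*v^*)\,ds\tag{14}$$
*is induced if and only if (C2) and (C3) hold.*

*Proof.* In law, $Y=\Gamma+S$ with independent linear processes $\Gamma$ and $S$. Here $\Gamma$ is centred Gaussian with variance $\sigma$, and $S^E$ has the law of $S_{\nu_E}$. Thus $Y$ is induced if and only if both $\Gamma$ and $S$ are. For $\Gamma$ this is (C2).

If (C3′) holds, Proposition 1(a) gives $\limsup_nP(|S|_n>t)\le r/t$ for all $r,t>0$. So $S$ is induced, by Lemma 3. Conversely, suppose $S$ is induced, and fix $r$ and $N$. For large $n$ we have $P(|S|_n>r/(KN))\le1/(300N)$. Proposition 1(b) gives $\Theta_r(\nu_E)\le1/N$ for all $E\subset V_n^\perp$. Hence (C3′) holds exactly when $S$ is induced.

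Clearly (C3) implies that $S$ is induced. Suppose conversely that $S$ is induced. So is each of its symmetric convolution roots, and hence its law on $V$ is infinitely divisible. By uniqueness in the Lévy–Khintchine formula, its Lévy measure $\lambda$ satisfies $\lambda\circ\pi_E^{-1}=\frac12(\nu_E+\nu_E^-)$ off the origin, where $\nu_E^-$ is the reflection of $\nu_E$.

Let $\varphi_E:E^*\to[0,2]$ be the density of $\nu_E$ with respect to this measure, with $\varphi_E(0)=0$. Let $\varphi$ be a weak\* cluster point in $L^\infty(\lambda)$ of the net $(\varphi_E\circ\pi_E)_E$. If $C\subset E_0^*$ is Borel and bounded away from $0$, then $\lambda(\pi_{E_0}^{-1}C)<\infty$ and
$$\int_{\pi_{E_0}^{-1}C}\varphi_E\circ\pi_E\,d\lambda=\nu_{E_0}(C)\qquad\text{for all }E\supset E_0.$$
So $\nu=\varphi\lambda$ has the required marginals. Since $\nu\le2\lambda$, Theorem A shows that $\nu$ is a Lévy measure. ∎

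**Proof of Theorem B.** An admissible $f$ satisfies the hypotheses of Lemma 5. This gives the first assertion.

By (11), $Z_{[0,T]}-Z'_{[0,T]}$ is distributed as the sum of two independent copies of $Y$. It is also the sum of the independent symmetric processes $Z_A-Z_A'$ and $Z_{A^c}-Z'_{A^c}$. Therefore (C2) and (C3′) hold if and only if $Z_A-Z_A'$ is induced for every $A$. In particular they are necessary for integrability. Assume them from now on.

Let $(v_n^*)$ be weak\*-null. Then $(Z_A-Z_A')v_n^*\to0$ a.s., so
$$\int_A\operatorname{Re}\Psi(\theta f^*v_n^*)\,ds\to0\quad\text{uniformly in }\theta\in[0,1].$$
By (9), the Gaussian variance of $Z_Av_n^*$ tends to $0$, as does the integral of $\beta^2\wedge1$ against its Lévy measure. Hence
$$Z_Av_n^*-\int_Aa(f^*v_n^*)\,ds\to0\quad\text{in probability}.$$
So (C1) says precisely that $Z_Av_n^*\to0$ in probability for all $A$ and all weak\*-null sequences. This is necessary for integrability, and it is sufficient by Lemma 4(a).

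If $V$ is reflexive, Lemma 4(b) and the continuity of $Z_A$ give integrability without (C1).

If $V$ is not reflexive, choose $v^{**}\in V^{**}\setminus V$. Take $U=V$, $L(t)v^*=t\langle v^*,v^{**}\rangle$ and $f\equiv\mathrm{Id}$. Then (C2) and (C3′) hold trivially, but $f$ is not integrable. ∎

## 5. Predictable integrands

Now let $V$ be UMD, hence reflexive. Let $Y^E$ be a random element of $E^*$ whose conditional characteristic function given $\mathcal F$ is (14) with $f=\Phi(\omega,\cdot)$. Put
$$p(t)=\sup_EP(\|Y^E\|>t).$$

**Lemma 6.** *Condition (P) holds if and only if $p(t)\to0$ as $t\to\infty$.*

*Proof.* Choose $E_1\subset E_2\subset\cdots$ with union $H$ dense in $V^*$. Put
$$p_\omega(t)=\sup_kP(\|Y^{E_k}\|>t\mid\mathcal F)(\omega).$$
This is an increasing limit in $k$, so $\mathbb Ep_\omega(t)\le p(t)$.

Under (P), for almost every $\omega$, (14) is the characteristic function of a probability measure on $V$. The tail function of the norm under this measure is $p_\omega$. It dominates the conditional tail of every $\|Y^E\|$. Hence $p(t)\le\mathbb Ep_\omega(t)\to0$.

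Conversely, suppose $p(t)\to0$. For almost every $\omega$ we have $p_\omega(t)\to0$ and $\int_0^Tw(\Phi^*v^*)\,ds<\infty$ for all $v^*\in H$. Fix such an $\omega$ and define
$$\rho(v^*)=\Big(\int_0^T|\operatorname{Re}\Psi(\Phi^*(\omega,s)v^*)|\,ds\Big)^{1/2}\in[0,\infty].$$
This function is subadditive by (10) and lower semicontinuous by Fatou's lemma. Since $p_\omega(t)\to0$, it tends to $0$ as $v^*\to0$ within $H$. By lower semicontinuity it does so within $V^*$. Thus $\rho$ is finite and continuous.

By (9), the path satisfies the hypotheses of Lemma 5, and its process $Y$ is continuous. So $|Y|_0=\sup_k\|Y^{E_k}\|<\infty$ a.s. Lemmas 3 and 5 give (C2) and (C3) for this path. ∎

### 5.1 Decoupling

Two adapted sequences $(d_j)$ and $(e_j)$ are *tangent* if $d_j$ and $e_j$ have the same conditional law given the past. Their use in stochastic integration goes back to Kwapień, Woyczyński and McConnell; see [8].

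The Hitczenko–McConnell theorem ([15]; see also [11, Theorem 1.1]) states that tangent martingale difference sequences in a UMD space satisfy
$$\mathbb E\max_n\Big\|\sum_{j\le n}e_j\Big\|^2\le\kappa\,\mathbb E\Big\|\sum_jd_j\Big\|^2,$$
where $\kappa$ depends only on the UMD constant. Each $E^*$ is a quotient of $V$, so one $\kappa$ works for all $E$.

For finite, tangent, conditionally symmetric sequences in $E^*$, it follows that
$$P\Big(\Big\|\sum_je_j\Big\|>t\Big)\le\frac{9\kappa s^2}{t^2}+2P\Big(\max_n\Big\|\sum_{j\le n}d_j\Big\|>s\Big).\tag{15}$$
Tail estimates of this kind are studied in [12]. Here is a proof of (15).

Let $\tau$ be the first $n$ with $\|\sum_{j\le n}d_j\|>s$. Put $\tilde d_j=d_j1_{\{\|d_j\|\le2s,\ j\le\tau\}}$ and $\tilde e_j=e_j1_{\{\|e_j\|\le2s,\ j\le\tau\}}$. These are tangent martingale differences, and $\|\sum\tilde d_j\|\le3s$. Hence $P(\|\sum\tilde e_j\|>t)\le9\kappa s^2/t^2$.

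The sequences $e$ and $\tilde e$ agree unless $\tau<\infty$ or $\|e_j\|>2s$ for some $j\le\tau$. By tangency, the latter event has probability at most
$$\sum_jP(j\le\tau,\ \|d_j\|>2s)\le\sum_jP(\tau=j)=P(\tau<\infty).$$
This proves (15).

**Lemma 7.** *For every $E$, every predictable $D$ and all $s,t>0$,*
$$P\big(\|(Z_D-Z_D')^E\|>t\big)\le9\kappa s^2/t^2+4P\big(\|(Z_D'-Z_D'')^E\|\ge s\big),\tag{16}$$
$$P\big(\|Y^E\|>t\big)\le9\kappa s^2/t^2+8\sup_AP\big(\|Z_A^E\|>s/3\big).\tag{17}$$

*Proof.* In (16), absorb $1_D$ into $\Phi$. Both statements then involve only the finitely many processes $g^i=\Phi^*v_i^*$, where $(v_i^*)$ is a basis of $E$.

Suppose first that these are elementary on a common partition. Let $\Delta_j,\Delta_j',\Delta_j''\in E^*$ be the increments of the three integrals. Given the past in the product filtration, they are independent and identically distributed.

For (16), apply (15) to $d_j=\Delta_j'-\Delta_j''$ and $e_j=\Delta_j-\Delta_j'$. Given $\mathcal F$, the $d_j$ are independent and symmetric. So Lévy's inequality removes the maximum at the price of a factor $2$.

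For (17), apply (15) to $d_j=\varepsilon_j\Delta_j$ and $e_j=\varepsilon_j\Delta_j'$. For fixed signs, $\sum d_j=Z_A^E-Z_{A^c}^E$ for some set $A$. Lévy's inequality in the signs therefore gives
$$P\Big(\max_n\Big\|\sum_{j\le n}d_j\Big\|>s\Big)\le4\sup_AP(\|Z_A^E\|>s/2).$$
Given $\mathcal F$, the characteristic function of $\sum e_j$ at $\sum\theta_iv_i^*$ is
$$\prod_j\operatorname{Re}\exp\big((t_j-t_{j-1})\Psi(g_j)\big),\qquad g=\sum_i\theta_ig^i.$$
Keep $g$ fixed and refine the partition so that its mesh tends to $0$. Since $g$ is finitely valued, the product converges to $\exp\int_0^T\operatorname{Re}\Psi(g)\,ds$. Thus $\sum e_j\to Y^E$ in law. The portmanteau theorem gives (17), with $s/2$ in place of $s/3$.

In general, approximate the $g^i$ by elementary processes in $[\cdot]$. The integrals over $A$ converge in probability uniformly in $A$, since $[1_Ag]\le[g]$. The laws of $Y^E$ converge by (10). The portmanteau theorem completes the proof. ∎

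### 5.2 Uniform boundedness

The next lemma is a variant of the boundedness theorem for $L^0$-valued measures, due to Talagrand, Kalton–Peck–Roberts and Drewnowski; see [16]. We give a proof because countable additivity in $L^0(\Omega;V)$ is not known in advance.

**Lemma 8.** *If each $Z_A$ is induced by a random variable $I_A$, then $\sup_AP(\|I_A\|>R)\to0$ as $R\to\infty$.*

*Proof.* Otherwise there is $c\in(0,1)$ with $\sup_AP(\|I_A\|>R)>c$ for all $R$. Put $\eta=c/100$, and write $|A|$ for Lebesgue measure.

*Small sets.* Borel sets modulo null sets form a complete metric space under $|A\triangle A'|$. Each map $A\mapsto Z_Av^*$ is continuous in probability. So $A\mapsto P(\|I_A\|>R)$ is lower semicontinuous. By Baire's theorem, for some $R$ it is at most $\eta/2$ on a ball about some $A_0$. Since $I_A=I_{A_0\cup A}-I_{A_0\setminus A}$, there are $M>0$ and $\delta\in(0,T]$ such that
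$$|A|<\delta\quad\Longrightarrow\quad P(\|I_A\|>M)\le\eta.\tag{18}$$

*Many large cells.* Fix $N$ and let $\mathcal P_0=\{[0,T]\}$. Given the partition $\mathcal P_{n-1}$, choose $R_n\ge2^{N+1}M$ and then $A_n$ such that
$$P\Big(\max_{C\in\mathcal P_{n-1}}\|I_C\|>R_n\Big)\le c/2,\qquad P\big(\|I_{A_n}\|>2^nR_n\big)>c.$$
Split every cell by $A_n$ to obtain $\mathcal P_n$. There are at most $2^{n-1}$ cells in $\mathcal P_{n-1}$. So on an event $H_n$ of probability at least $c/2$, some $C\in\mathcal P_{n-1}$ satisfies both $\|I_{C\cap A_n}\|>2R_n$ and $\|I_{C\setminus A_n}\|>R_n$.

Call $C\in\mathcal P_n$ *large* if $\|I_C\|>2^{N-n+1}M$. Every large cell has a large child, and on $H_n$ some cell has two large children. So the number of $C\in\mathcal P_N$ with $\|I_C\|>2M$ is at least $\sum_{n\le N}1_{H_n}$. This sum is at most $N$ and has mean at least $cN/2$. Hence it is at least $cN/4$ with probability at least $c/4$.

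*Sparse random signs.* Put $\theta=\eta\delta/T$. Let $(\chi_C)_{C\in\mathcal P_N}$ be independent of each other and of $\mathcal F$, equal to $\pm1$ with probability $\theta/2$ each and to $0$ otherwise. By (3), applied conditionally on $\mathcal F$ and on the $|\chi_C|$,
$$P\Big(\Big\|\sum_C\chi_CI_C\Big\|>2M\Big)\ge\frac c8\big(1-(1-\theta)^{cN/4}\big).$$

On the other hand, the sum equals $I_{A_+}-I_{A_-}$, where $A_\pm$ is the union of the cells with $\chi_C=\pm1$. By Markov's inequality, $P(|A_+\cup A_-|\ge\delta)\le\eta$. So (18) bounds the same probability by $3\eta$. Letting $N\to\infty$ gives $c/8\le3c/100$, a contradiction. ∎

### 5.3 Proof of Theorem C

Suppose $\Phi$ is integrable. Lemma 8 and (17), with $s=\sqrt t$, give $p(t)\to0$. So (P) holds by Lemma 6.

It remains to assume (P) and prove the assertion about a predictable set $D$. Put $b(v^*)=\int_0^T1_D\,a(\Phi^*v^*)\,ds$.

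Given $\mathcal F$, the process $Z'_{[0,T]}-Z''_{[0,T]}$ is the sum of the independent symmetric processes $Z_D'-Z_D''$ and $Z'_{D^c}-Z''_{D^c}$. Its restriction to $E$ is conditionally distributed as a sum of two independent copies of $Y^E$. By (3),
$$P\big(\|(Z_D'-Z_D'')^E\|>s\big)\le4p(s/2).$$
Lemma 6 and (16) now give
$$|Z_D'-Z_D''|_0<\infty\quad\text{and}\quad|Z_D-Z_D'|_0<\infty\quad\text{a.s.}\tag{19}$$
By Lemma 3 and the continuity of $Z'_D$, it follows that $Z_D$ is induced if and only if $\sup_{B_0}|Z_D'v^*|<\infty$ a.s.

Condition on $\mathcal F$, and let $\sigma,\nu$ be the variance form and Lévy measure of the path. By (11), for $v^*\in B_0$ the variable $Z_D'v^*-b(v^*)$ is infinitely divisible with first characteristic $0$. Its Gaussian variance is at most $\sigma(v^*)$, and its Lévy measure is at most $\nu\circ(v^*)^{-1}$.

These variables form a tight family. Indeed, the function $\rho$ in the proof of Lemma 6 is bounded on $B$, so by (9),
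$$C_\omega:=\sup_{v^*\in B}\Big(\sigma(v^*)+\int(\langle x,v^*\rangle^2\wedge1)\,d\nu\Big)<\infty.$$
Split each variable into three parts, for a given $R>1$.

* The Gaussian part and the compensated jumps of size at most $1$ have total variance at most $C_\omega$.
* The jumps with size in $(1,R]$ have expected total size at most $RC_\omega$.
* A jump larger than $R$ occurs with probability at most $\nu(\|x\|>R)$, which tends to $0$ as $R\to\infty$.

This proves tightness.

If $\sup_{B_0}|Z_D'v^*|<\infty$ a.s., tightness forces $b$ to be bounded on $B_0$. Conversely, if $b$ is bounded on $B_0$, then $(Z_D'v^*)_{v^*\in B_0}$ is conditionally tight. Applying (13) conditionally and using (19) gives $\sup_{B_0}|Z_D'v^*|<\infty$ a.s. This proves the assertion about $D$. Taking $D=\Omega\times A$ gives the characterisation of integrability.

Finally, if $L$ is symmetric, then $a\equiv0$. A path satisfying (C2) and (C3) is then admissible. So by Theorem B, condition (P) says exactly that almost every path is integrable. ∎

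**Remark.** In contrast to Theorem B, the drift condition cannot be omitted for random integrands, even in Hilbert space. Take $U=\mathbb R$, $L(t)=t$ and $V=\ell^2$. Let $A_k$ be disjoint intervals, and let $\chi_k$ be independent $\mathcal F_0$-measurable Bernoulli variables with means $1/k$. Put $\Phi=\sum_k\chi_k|A_k|^{-1}1_{A_k}e_k$. This process is admissible, since $\sum|v_k|/k<\infty$ for $v\in\ell^2$, and (P) holds trivially. But $Z_{[0,T]}e_k=\chi_k$ and $\sum\chi_k^2=\infty$ a.s., so $\Phi$ is not integrable.
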